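# Expanded Compute-and-Forward from a Single Parity-Check Matrix: A Short Achievability Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nazer, Cadambe, Ntranos, and Caire found rates at which receivers in a Gaussian network can recover several linear combinations of finite field messages sent with unequal powers. This paper gives a short, self-contained proof of their parallel and successive computation theorems. Each transmitter sends a grid point from its power ball whose syndrome, under a common parity-check matrix, displays its message. The receiver solves a lexicographic least-squares problem. The analysis needs no shaping lattices, modulo-lattice arithmetic, or typicality. It yields deterministic encoders that meet a hard power constraint and serve all channel matrices at once.

## I. Introduction

Suppose that several transmitters share a Gaussian channel and that each receiver is content with linear combinations of their messages. Nazer and Gastpar [2] showed that such combinations can often be decoded at rates where the individual messages cannot. Nazer, Cadambe, Ntranos, and Caire [1] extended this strategy to unequal powers and to receivers that use earlier combinations to decode later ones. Their central result is the *successive computation theorem* [1, Theorem 2], which contains their parallel computation theorem [1, Theorem 1].

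The proof in [1] starts from the work of Ordentlich and Erez [3], which supplies a chain of lattices good for both quantization and coding, together with concentration for Voronoi-shaped noise. It then builds a linear labeling and adds continuous dithers. Each successive decoding step applies an elimination over the finite field, quantizes, undoes the elimination, and quantizes again to turn a modulo sum into a real sum. A final argument fixes the dithers.

Here we prove the same theorem from scratch, using one probabilistic lemma and two elementary facts about a cubic grid. The savings come from four observations.

- **Shaping needs only a ball.** Chebyshev's inequality provides a codeword in the power ball. If each message has only polynomially many candidate codewords on average, a union bound covers all of them. The distribution of the selected codeword then never has to be studied.
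- **Voronoi regions are convex.** A lattice that withstands a suitable finite list of effective noises withstands all of them. One code therefore serves every channel matrix.
- **Cancellation need not be carried out.** The decoder works with real combinations throughout. The analysis looks only at the first combination on which it errs.
- **Codeword differences are short.** Real linear relations among them survive reduction modulo a polynomially large prime, however large the channel gains and integer coefficients are.

### A. Related Work

Unequal powers were treated by Nam *et al.* [7]. The successive region combines the noise reduction of [5], [6] with the algebraic successive cancellation of [4]. The shortest complete lattice proof of it that we know is [1] together with [3] and [4, Appendix A].

A second route is joint typicality. Lim *et al.* [8], [9] developed packing and Markov lemmas for nested linear codes, and Pastore *et al.* [10] carried the resulting discrete regions to Gaussian channels by a discretization limit. That work covers more general channels and also simultaneous decoding, neither of which we attempt. It uses considerably more machinery, and its codes are defined for a given channel and coefficient matrix. For the point-to-point channel, Qi *et al.* [11] simplified the nested lattice proof by following the one for nested linear codes.

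Several of our ingredients are borrowed. Computing with a common parity-check matrix is the idea of Körner and Marton [12]. Placing the message in one part of a syndrome and freezing another part appears in the hash-based codes of Muramatsu and Miyake [13] and, for lattices, in the work of di Pietro *et al.* [14]. Averaging over mod-$p$ lattices with spherical shaping follows Loeliger [15], and our grid point count is the standard one, also used in [3]. Searching a random coset for a suitable codeword, with the number of candidates bounded on both sides, follows Padakandla and Pradhan [16]. Choosing a prime too large to divide the relevant denominators appears in [4], where the denominators come from the coefficient matrix rather than from codewords. Our contribution is the short route from these ingredients to the full theorem.

### B. Paper Organization

Section II sets up the problem and Section III states the theorems. Section IV constructs the code and Section V analyzes the decoder. The two facts about the grid are proved in the appendices.

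## II. Problem Statement

The problem is exactly that of [1]. We recall it here and describe our scheme informally along the way.

### A. Notation

Vectors are columns, $\|\cdot\|$ is the Euclidean norm, logarithms are binary, and $\log^+ x=\max(0,\log x)$. We write $\mathbb Z_p$ for the integers modulo a prime $p$ and $\oplus$ for addition over $\mathbb Z_p$. A matrix $\mathbf A$ has rows $\mathbf a_m^{\mathsf T}$ and entries $a_{m,\ell}$, and $\mathbf A_{m-1}$ consists of its first $m-1$ rows. Row spans are taken over $\mathbb R$.

### B. Channel Model

There are $L$ transmitters. The $\ell$th one sends $\mathbf x_\ell\in\mathbb R^n$ with $\mathbb E\|\mathbf x_\ell\|^2\le nP_\ell$, where $P_\ell>0$. Put $\mathbf X=[\mathbf x_1\ \cdots\ \mathbf x_L]^{\mathsf T}$ and $\mathbf P=\operatorname{diag}(P_1,\dots,P_L)$. A receiver with $N_{\mathrm r}$ antennas sees
$$
\mathbf Y=\mathbf H\mathbf X+\mathbf Z,
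$$
where $\mathbf Z$ has i.i.d. $\mathcal N(0,1)$ entries and is independent of $\mathbf X$. Only the receiver knows $\mathbf H\in\mathbb R^{N_{\mathrm r}\times L}$.

### C. High-Level Overview

A random linear map assigns a syndrome in $\mathbb Z_p^n$ to each point of a fine grid. Each transmitter shifts the syndrome by its own offset and splits it into three blocks, which correspond to the signal levels of [1]. The top block is free, the middle block holds the message, and the bottom block is zero.

The middle and bottom blocks can be prescribed if together they take fewer values than there are grid points in a ball of radius $\sqrt{nP_\ell}$. Noise of variance $\tau_\ell$ can be removed if the bottom block alone takes more values than there are grid points in a ball of radius $\sqrt{n\tau_\ell}$. The ratio of the two counts leaves $\frac12\log(P_\ell/\tau_\ell)$ bits per channel use for the message.

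### D. Formal Problem Statement

A scheme of blocklength $n$ specifies a prime $p$ and integers $0\le k_{\mathrm C,\ell}\le k_{\mathrm F,\ell}\le n$. Let $k_\ell=k_{\mathrm F,\ell}-k_{\mathrm C,\ell}$, $k_{\mathrm C}=\min_\ell k_{\mathrm C,\ell}$, and $k_{\mathrm F}=\max_\ell k_{\mathrm F,\ell}$.

**Definition 1 (Messages and Encoders).** The messages $\mathbf w_\ell\in\mathbb Z_p^{k_\ell}$ are independent and uniform. Encoder $\ell$ maps $\mathbf w_\ell$ to $\mathbf x_\ell$ subject to the power constraint. Its rate is $\frac{k_\ell}{n}\log p$. ◊

**Definition 2 (Decoder).** Let $[\![\mathbf w_\ell]\!]\subseteq\mathbb Z_p^{k_{\mathrm F}-k_{\mathrm C}}$ be the set of vectors made of $k_{\mathrm C,\ell}-k_{\mathrm C}$ arbitrary entries, then $\mathbf w_\ell$, then $k_{\mathrm F}-k_{\mathrm F,\ell}$ zeros. Given $\mathbf Y$, $\mathbf H$, and $\mathbf A\in\mathbb Z^{L\times L}$, a decoder outputs $\hat{\mathbf u}_1,\dots,\hat{\mathbf u}_L$. It *succeeds* if there are $\tilde{\mathbf w}_\ell\in[\![\mathbf w_\ell]\!]$ such that, for all $m$,
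$$
\hat{\mathbf u}_m=\bigoplus_{\ell=1}^L q_{m,\ell}\,\tilde{\mathbf w}_\ell ,
$$
where $q_{m,\ell}=[a_{m,\ell}]\bmod p$. ◊

**Definition 3 (Achievability).** A family of regions $\mathcal R(\mathbf H,\mathbf A)\subseteq\mathbb R_+^L$ is *achievable* if the following holds for every $\mathbf R=(R_1,\dots,R_L)\in\mathbb R_+^L$, every $\epsilon>0$, and all large $n$. There are parameters and encoders with rates above $R_\ell-\epsilon$ such that, for every pair $(\mathbf H,\mathbf A)$ with $\mathbf R\in\mathcal R(\mathbf H,\mathbf A)$, some decoder succeeds with probability at least $1-\epsilon$. ◊

Note that the encoders are chosen before $\mathbf H$ and $\mathbf A$.

## III. Main Results

The three theorems below are due to [1]. We read $P_\ell/0$ as $\infty$.

### A. Parallel Computation

For an integer vector $\mathbf a$, the effective noise variance is
$$
\sigma^2_{\mathrm{para}}(\mathbf H,\mathbf a)=\min_{\mathbf b}\ \|\mathbf b\|^2+\big\|(\mathbf b^{\mathsf T}\mathbf H-\mathbf a^{\mathsf T})\mathbf P^{1/2}\big\|^2 .
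$$

**Theorem 1** ([1, Theorem 1]). Let $\mathcal R^{(\mathrm{para})}(\mathbf H,\mathbf A)$ be the set of $\mathbf R\in\mathbb R_+^L$ for which some $\tilde{\mathbf A}\in\mathbb Z^{L\times L}$ satisfies $\operatorname{rowspan}(\mathbf A)\subseteq\operatorname{rowspan}(\tilde{\mathbf A})$ and
$$
R_\ell\le\frac12\log^+\frac{P_\ell}{\sigma^2_{\mathrm{para}}(\mathbf H,\tilde{\mathbf a}_m)}\qquad\text{whenever }\tilde a_{m,\ell}\ne0 .
$$
Then $\mathcal R^{(\mathrm{para})}$ is achievable. □

### B. Successive Computation

When earlier combinations are available, the effective noise variance becomes
$$
\sigma^2_{\mathrm{succ}}(\mathbf H,\tilde{\mathbf a}_m|\tilde{\mathbf A}_{m-1})=\min_{\mathbf b,\mathbf c}\ \|\mathbf b\|^2+\big\|(\mathbf b^{\mathsf T}\mathbf H+\mathbf c^{\mathsf T}\tilde{\mathbf A}_{m-1}-\tilde{\mathbf a}_m^{\mathsf T})\mathbf P^{1/2}\big\|^2 .\tag{1}
$$
Both variances are least-squares minima, so they are attained. Closed forms are given in [1], but we will not need them.

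**Definition 4 (Admissible Mappings).** A set $\mathcal I\subseteq\{1,\dots,L\}^2$ is *admissible* for $\tilde{\mathbf A}$ if some real lower triangular matrix $\mathbf L$ with unit diagonal makes $\mathbf L\tilde{\mathbf A}$ vanish at every position outside $\mathcal I$. ◊

**Theorem 2** ([1, Theorem 2]). Let $\mathcal R^{(\mathrm{succ})}(\mathbf H,\mathbf A)$ be the set of $\mathbf R\in\mathbb R_+^L$ for which some $\tilde{\mathbf A}\in\mathbb Z^{L\times L}$ and some $\mathcal I$ admissible for $\tilde{\mathbf A}$ satisfy $\operatorname{rowspan}(\mathbf A)\subseteq\operatorname{rowspan}(\tilde{\mathbf A})$ and
$$
R_\ell\le\frac12\log^+\frac{P_\ell}{\sigma^2_{\mathrm{succ}}(\mathbf H,\tilde{\mathbf a}_m|\tilde{\mathbf A}_{m-1})}\qquad\text{for all }(m,\ell)\in\mathcal I .\tag{2}
$$
Then $\mathcal R^{(\mathrm{succ})}$ is achievable. □

### C. Multiple Receivers

Now let receiver $i=1,\dots,K$ have channel matrix $\mathbf H^{[i]}$ and coefficient matrix $\mathbf A^{[i]}$. In Definition 3, success now means that all receivers succeed with the same representatives $\tilde{\mathbf w}_\ell$.

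**Theorem 3** ([1, Theorems 6 and 7]). The regions $\bigcap_i\mathcal R^{(\mathrm{para})}(\mathbf H^{[i]},\mathbf A^{[i]})$ and $\bigcap_i\mathcal R^{(\mathrm{succ})}(\mathbf H^{[i]},\mathbf A^{[i]})$ are achievable. □

**Remark 1.** Our encoders are deterministic and satisfy $\|\mathbf x_\ell\|^2\le nP_\ell$ for every message. The model in [1] lets the transmitters assume a bound on the largest singular value of $\mathbf H$, and we need no such bound. As in [1], the receiver also obtains the real combinations $\mathbf A\mathbf X$. ◊

## IV. Syndrome Codes

Fix $\mathbf R$ and $\epsilon$. From here on, $n$ is large. Both the required size of $n$ and the constants in $O(\cdot)$, $\Omega(\cdot)$, and $\Theta(\cdot)$ depend only on $L$, $\mathbf P$, $\mathbf R$, and $\epsilon$.

### A. Grid Definitions

All codewords lie on the grid $\Gamma=\frac1n\mathbb Z^n$. Transmitter $\ell$ uses
$$
\mathcal B_\ell=\{\mathbf x\in\Gamma:\|\mathbf x\|^2\le nP_\ell\}.
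$$

**Lemma 1.** There is a sequence $\kappa_n$ such that, for each fixed $\rho>0$, a closed ball of radius $\sqrt{n\rho}$ contains $\Theta(\kappa_n\rho^{n/2})$ points of $\Gamma$, uniformly in its center. □

The proof is in Appendix A.

By Bertrand's postulate, we may pick a prime $p$ with $n^{2L}<p\le2n^{2L}$. Given $\mathbf G\in\mathbb Z_p^{n\times n}$, the *syndrome* of $\mathbf x\in\Gamma$ is
$$
s(\mathbf x)=[\mathbf G(n\mathbf x)]\bmod p ,
$$
which is additive in $\mathbf x$.

Call $\mathbf e\in\Gamma$ *short* if $\|\mathbf e\|\le n$. Grid vectors of norm $O(\sqrt n)$, such as differences of points of $\mathcal B_\ell$, are short. If $\mathbf e$ is short and nonzero, then $0<\|n\mathbf e\|<p$, so $n\mathbf e$ is nonzero modulo $p$. Hence $|\mathcal B_\ell|\le p^n$ and, when $\mathbf G$ is uniformly random,
$$
s(\mathbf e)\text{ is uniform on }\mathbb Z_p^n\text{ for every short }\mathbf e\ne\mathbf 0 .\tag{3}
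$$

### B. Code Construction

**Parameters:** Call user $\ell$ *active* if $R_\ell\ge\epsilon$. For an active user, set
$$
k_\ell=\Big\lfloor\frac{n(R_\ell-\epsilon/2)}{\log p}\Big\rfloor,\qquad \tau_\ell=P_\ell\,2^{-2R_\ell}.
$$
For an inactive user, set $k_\ell=0$. Since $\log p=O(\log n)$, every user has rate above $R_\ell-\epsilon$.

Let $k_{\mathrm C,\ell}$ be the integer for which
$$
\mu_\ell:=|\mathcal B_\ell|\,p^{-(n-k_{\mathrm C,\ell})}\in[n,np),\tag{4}
$$
and let $k_{\mathrm F,\ell}=k_{\mathrm C,\ell}+k_\ell$. We have $k_{\mathrm C,\ell}\ge0$ because $|\mathcal B_\ell|\le p^n$. The grid points of the cube $[0,\sqrt{P_\ell}]^n$ show that $|\mathcal B_\ell|\ge(n\sqrt{P_\ell})^n$, which exceeds $\mu_\ell p^{k_\ell}=2^{O(n)}$. This gives $k_{\mathrm F,\ell}\le n$.

**Encoding:** Given offsets $\mathbf d_1,\dots,\mathbf d_L\in\mathbb Z_p^n$, define the *labels* $\varphi_\ell(\mathbf x)=s(\mathbf x)\oplus\mathbf d_\ell$. A point $\mathbf x\in\mathcal B_\ell$ *carries* the message $\mathbf w_\ell$ if
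$$
\varphi_\ell(\mathbf x)=\begin{bmatrix}*\\ \mathbf w_\ell\\ \mathbf 0_{n-k_{\mathrm F,\ell}}\end{bmatrix},\tag{5}
$$
where $*$ stands for $k_{\mathrm C,\ell}$ arbitrary entries. Encoder $\ell$ sends the first point of $\mathcal B_\ell$, in some fixed order, that carries its message. If there is none, it sends $\mathbf 0$. The codebook $\mathcal C_\ell$ is the set of carriers selected in this way. An inactive user has a single message, and hence at most one codeword.

**Lattices:** Define
$$
\begin{aligned}
\Lambda_\ell&=\{\mathbf e\in\Gamma:\text{the last }n-k_{\mathrm F,\ell}\text{ entries of }s(\mathbf e)\text{ are zero}\},\\
\mathcal V_\ell&=\{\mathbf v\in\mathbb R^n:\|\mathbf v\|<\|\mathbf v-\mathbf e\|\text{ for all }\mathbf e\in\Lambda_\ell\setminus\{\mathbf 0\}\}.
\end{aligned}
$$
By (5), the difference of two codewords of $\mathcal C_\ell$ is a short vector of $\Lambda_\ell$. We have $\Lambda_j\subseteq\Lambda_\ell$ whenever $k_{\mathrm F,j}\le k_{\mathrm F,\ell}$. The open Voronoi region $\mathcal V_\ell$ is an intersection of half-spaces, so it is convex.

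**Lemma 2.** For any $\mathbf G$, if $\mathbf e\in\Gamma$ is a real linear combination of at most $L$ short vectors of $\Lambda_\ell$, then $\mathbf e\in\Lambda_\ell$. □

The proof is in Appendix B.

### C. Noise Tolerance

The next lemma is the only random coding argument in the paper. It involves neither $\mathbf H$ nor $\mathbf A$.

**Lemma 3.** There is a sequence $\delta_n\to0$ and, for each large $n$, a choice of $\mathbf G,\mathbf d_1,\dots,\mathbf d_L$ with the following property. Let $\mathbf x_1,\dots,\mathbf x_L$ encode the random messages, and let $\mathbf z\sim\mathcal N(\mathbf 0,\mathbf I_n)$ be independent of the messages. Then, with probability at least $1-\delta_n$, both of the following hold.

**(a)** Every $\mathbf x_\ell$ carries $\mathbf w_\ell$.

**(b)** For every active $\ell$ and all real $\beta_0,\dots,\beta_L$ with $\beta_0^2+\sum_{j=1}^L\beta_j^2P_j\le\tau_\ell$, the vector $\beta_0\mathbf z+\sum_{j=1}^L\beta_j\mathbf x_j$ lies in $\mathcal V_\ell$. □

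*Proof:* Draw $\mathbf G,\mathbf d_1,\dots,\mathbf d_L$ independently and uniformly. It suffices to show that the failure probability, averaged over this draw, tends to zero, since some realization does at least as well as the average.

Choose $\eta\in(0,1)$ with $(1+\eta)^2(1+L\eta)\le2^{\epsilon/2}$. By the weak law of large numbers, $\|\mathbf z\|^2\le(1+\eta)n$ with probability tending to one. Fix such a $\mathbf z$ and fix the messages. All bounds below are uniform in these choices.

**Step 1: Carriers exist.** Because of the offset, each label $\varphi_\ell(\mathbf x)$ is uniform and independent of $\mathbf G$. For distinct $\mathbf x,\mathbf x'\in\mathcal B_\ell$, the difference of the labels is $s(\mathbf x'-\mathbf x)$, which is a function of $\mathbf G$ and is uniform by (3). The labels of the points of $\mathcal B_\ell$ are therefore pairwise independent.

It follows that the number of carriers of $\mathbf w_\ell$ has mean $\mu_\ell$ and variance at most $\mu_\ell$. By Chebyshev's inequality, it is zero with probability at most $1/\mu_\ell\le1/n$. So (a) fails with probability at most $L/n$.

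**Step 2: Finitely many noises suffice.** Fix a finite set $\mathcal T\subset\mathbb R^{L+1}$, not depending on $n$, whose convex hull contains the unit ball and whose points satisfy $\|\mathbf t\|^2\le1+\eta$. For example, take the corners of those cells of a fine cubic mesh that meet the unit ball.

For a tuple $(\mathbf x'_1,\dots,\mathbf x'_L)\in\mathcal B_1\times\dots\times\mathcal B_L$, write $\boldsymbol\xi_0=\mathbf z$ and $\boldsymbol\xi_j=\mathbf x'_j/\sqrt{P_j}$. Call the tuple *bad* if, for some active $\ell$ and some $\mathbf t\in\mathcal T$,
$$
\mathbf v_{\ell,\mathbf t}:=\sqrt{\tau_\ell}\sum_{j=0}^Lt_j\boldsymbol\xi_j\notin\mathcal V_\ell .
$$
Every vector in (b) has this form, for the transmitted tuple and some $\mathbf t$ in the unit ball. Since $\mathcal V_\ell$ is convex, (b) holds whenever the transmitted tuple is not bad.

**Step 3: A uniform tuple is rarely bad.** Let the $\mathbf x'_j$ be uniform on $\mathcal B_j$, independent of each other and of $\mathbf G$.

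We first bound the norm of $\mathbf v_{\ell,\mathbf t}$. If $\mathbf u$ is a unit vector and $\mathbf x\in\mathcal B_j$ satisfies $\langle\mathbf u,\mathbf x\rangle\ge\eta\sqrt{nP_j}$, then
$$
\big\|\mathbf x-\eta\sqrt{nP_j}\,\mathbf u\big\|^2\le(1-\eta^2)nP_j .
$$
By Lemma 1, such points form a fraction $O\big((1-\eta^2)^{n/2}\big)$ of $\mathcal B_j$. For each pair $0\le i<j\le L$, condition on $\boldsymbol\xi_i$ and, if it is nonzero, take $\mathbf u=\pm\boldsymbol\xi_i/\|\boldsymbol\xi_i\|$. Since $\|\boldsymbol\xi_i\|^2\le(1+\eta)n$ for every $i$, we find that, except with probability $2^{-\Omega(n)}$,
$$
|\langle\boldsymbol\xi_i,\boldsymbol\xi_j\rangle|\le\eta\sqrt n\,\|\boldsymbol\xi_i\|\le\eta(1+\eta)n\qquad\text{for all }i<j .
$$
On this event, the inequality $\sum_{i\ne j}|t_it_j|\le L\|\mathbf t\|^2$ gives
$$
\|\mathbf v_{\ell,\mathbf t}\|^2\le n\tau_\ell(1+\eta)(1+L\eta)\|\mathbf t\|^2\le n\tau_\ell2^{\epsilon/2}\tag{6}
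$$
for every active $\ell$ and every $\mathbf t\in\mathcal T$.

Now condition on a tuple satisfying (6), so that only $\mathbf G$ is random. If $\mathbf v_{\ell,\mathbf t}\notin\mathcal V_\ell$, then the ball of radius $\sqrt{n\tau_\ell2^{\epsilon/2}}$ around $\mathbf v_{\ell,\mathbf t}$ contains a nonzero point of $\Lambda_\ell$. By Lemma 1, the number of grid points in this ball is
$$
O\Big(|\mathcal B_\ell|\,\big(\tau_\ell2^{\epsilon/2}/P_\ell\big)^{n/2}\Big)=O\big(|\mathcal B_\ell|\,2^{-n(R_\ell-\epsilon/4)}\big).
$$
All of them are short. By (3) and (4), each nonzero one lies in $\Lambda_\ell$ with probability
$$
p^{-(n-k_{\mathrm F,\ell})}=\frac{\mu_\ell\,p^{k_\ell}}{|\mathcal B_\ell|}\le\frac{np\,2^{n(R_\ell-\epsilon/2)}}{|\mathcal B_\ell|}.
$$
The product of these two bounds is $O(np\,2^{-n\epsilon/4})$. Summing over the finitely many pairs $(\ell,\mathbf t)$, we conclude that a uniform tuple is bad with probability $2^{-\Omega(n)}$.

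**Step 4: No bad tuple carries the messages.** Whether a fixed tuple is bad depends on $\mathbf G$ but not on the offsets. Given $\mathbf G$, the offsets make it carry all $L$ messages with probability exactly $\prod_\ell p^{-(n-k_{\mathrm C,\ell})}=\prod_\ell\mu_\ell/|\mathcal B_\ell|$. A union bound over all tuples gives
$$
\begin{aligned}
\mathbb P(\text{some bad tuple carries the messages})
&\le\Big(\prod_{\ell=1}^L\mu_\ell\Big)\,\mathbb P(\text{a uniform tuple is bad})\\
&\le(np)^L\,2^{-\Omega(n)} .
\end{aligned}
$$
This tends to zero because $p$ is polynomial in $n$. Outside this event and the failure event of Step 1, the transmitted tuple carries the messages and is not bad. Thus (a) and (b) both hold. ∎

## V. Successive Computation Achievability: Proof of Theorem 2

Fix the code of Lemma 3. Let $(\mathbf H,\mathbf A)$ be any pair with $\mathbf R\in\mathcal R^{(\mathrm{succ})}(\mathbf H,\mathbf A)$. Take $\tilde{\mathbf A}$ and $\mathcal I$ as in the theorem, $\mathbf L$ as in Definition 4, and vectors $\mathbf b_m,\mathbf c_m$ that attain (1).

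**Decoding:** For each $\mathbf X'=[\mathbf x'_1\ \cdots\ \mathbf x'_L]^{\mathsf T}$ with $\mathbf x'_\ell\in\mathcal C_\ell$, form the residuals
$$
\mathbf r_m(\mathbf X')^{\mathsf T}=\mathbf b_m^{\mathsf T}\mathbf Y+\mathbf c_m^{\mathsf T}\tilde{\mathbf A}_{m-1}\mathbf X'-\tilde{\mathbf a}_m^{\mathsf T}\mathbf X',\qquad m=1,\dots,L .
$$
Select a candidate $\hat{\mathbf X}$ for which $(\|\mathbf r_1\|,\dots,\|\mathbf r_L\|)$ is lexicographically smallest. Output, as $\hat{\mathbf u}_m$, entries $k_{\mathrm C}+1$ through $k_{\mathrm F}$ of $\bigoplus_\ell q_{m,\ell}\,\varphi_\ell(\hat{\mathbf x}_\ell)$.

*Proof of Theorem 2:* Write $\mathbf Z^{\mathsf T}\mathbf b_m=\|\mathbf b_m\|\mathbf z_m$, where $\mathbf z_m\sim\mathcal N(\mathbf 0,\mathbf I_n)$ is independent of the messages. (If $\mathbf b_m=\mathbf 0$, take $\mathbf z_m$ from any row of $\mathbf Z$.) With probability at least $1-L\delta_n$, the conclusions of Lemma 3 hold for each of $\mathbf z_1,\dots,\mathbf z_L$. We show that decoding succeeds on this event.

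By Lemma 3(a), the transmitted matrix $\mathbf X$ is a candidate. Its residuals are
$$
\mathbf r_m(\mathbf X)^{\mathsf T}=\|\mathbf b_m\|\,\mathbf z_m^{\mathsf T}+(\mathbf b_m^{\mathsf T}\mathbf H+\mathbf c_m^{\mathsf T}\tilde{\mathbf A}_{m-1}-\tilde{\mathbf a}_m^{\mathsf T})\mathbf X .
$$
This has the form in Lemma 3(b), with $\beta_0^2+\sum_j\beta_j^2P_j$ equal to the variance (1). If $\ell$ is active and $(m,\ell)\in\mathcal I$, then $R_\ell>0$, so (2) says that this variance is at most $\tau_\ell$. Hence
$$
\mathbf r_m(\mathbf X)\in\mathcal V_\ell\qquad\text{whenever }\ell\text{ is active and }(m,\ell)\in\mathcal I .\tag{7}
$$

Suppose that $\tilde{\mathbf A}\hat{\mathbf X}\ne\tilde{\mathbf A}\mathbf X$. Let $m$ be the first row in which they differ, and set
$$
\mathbf e^{\mathsf T}=\tilde{\mathbf a}_m^{\mathsf T}(\hat{\mathbf X}-\mathbf X).
$$
Then $\mathbf e$ is a nonzero point of $\Gamma$. Since the earlier rows agree, $\mathbf r_i(\hat{\mathbf X})=\mathbf r_i(\mathbf X)$ for $i<m$, and $\mathbf r_m(\hat{\mathbf X})=\mathbf r_m(\mathbf X)-\mathbf e$. The choice of $\hat{\mathbf X}$ therefore gives
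$$
\|\mathbf r_m(\mathbf X)-\mathbf e\|\le\|\mathbf r_m(\mathbf X)\| .\tag{8}
$$

Again because the earlier rows agree, $\mathbf e^{\mathsf T}$ is also the $m$th row of $\mathbf L\tilde{\mathbf A}(\hat{\mathbf X}-\mathbf X)$. By admissibility, $\mathbf e$ is a real combination of the differences $\hat{\mathbf x}_j-\mathbf x_j$ with $(m,j)\in\mathcal I$. These differences vanish for inactive users, so at least one such $j$ is active.

Among the active users $j$ with $(m,j)\in\mathcal I$, let $\ell$ be one that maximizes $k_{\mathrm F,j}$. All the differences in the combination are then short vectors of $\Lambda_\ell$, and Lemma 2 gives $\mathbf e\in\Lambda_\ell$. Now (8) says that $\mathbf r_m(\mathbf X)\notin\mathcal V_\ell$, contradicting (7).

Thus $\tilde{\mathbf A}\hat{\mathbf X}=\tilde{\mathbf A}\mathbf X$, and the row span condition gives $\mathbf A\hat{\mathbf X}=\mathbf A\mathbf X$. Since the syndrome is additive, for every $m$,
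$$
\bigoplus_\ell q_{m,\ell}\,\varphi_\ell(\hat{\mathbf x}_\ell)=s\Big(\sum_\ell a_{m,\ell}\hat{\mathbf x}_\ell\Big)\oplus\bigoplus_\ell q_{m,\ell}\,\mathbf d_\ell=\bigoplus_\ell q_{m,\ell}\,\varphi_\ell(\mathbf x_\ell).
$$
Let $\tilde{\mathbf w}_\ell$ consist of entries $k_{\mathrm C}+1$ through $k_{\mathrm F}$ of $\varphi_\ell(\mathbf x_\ell)$. By (5), $\tilde{\mathbf w}_\ell\in[\![\mathbf w_\ell]\!]$, so decoding succeeds. The error probability is at most $L\delta_n$, which does not depend on $(\mathbf H,\mathbf A)$ and is below $\epsilon$ for large $n$. ∎

The other two theorems follow at once.

*Proof of Theorem 1:* The set of nonzero positions of $\tilde{\mathbf A}$ is admissible, with $\mathbf L=\mathbf I$. Taking $\mathbf c=\mathbf 0$ in (1) shows that $\sigma^2_{\mathrm{succ}}\le\sigma^2_{\mathrm{para}}$. Hence $\mathcal R^{(\mathrm{para})}\subseteq\mathcal R^{(\mathrm{succ})}$. ∎

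*Proof of Theorem 3:* Use the same code, and run the decoder above at each receiver. The representatives $\tilde{\mathbf w}_\ell$ are determined by the transmitted codewords, so they are common to all receivers. The total error probability is at most $KL\delta_n\to0$. The parallel region is contained in the successive one, as just shown. ∎

## VI. Conclusions

The parallel and successive computation regions of [1], with their signal-level message structure, follow from counting grid points in balls and from the pairwise independence of random syndromes. The short proof has two costs. Our prime is of order $n^{2L}$, compared with $n^{3/2}$ in [1], and our decoder searches over codeword tuples instead of applying lattice quantizers. The theorems restrict neither the prime nor the decoder, but the nested lattice architecture remains the better guide for implementation.

## Appendix A: Proof of Lemma 1

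Tile $\mathbb R^n$ by cubes of side $1/n$ centered at the points of $\Gamma$. Each cube has volume $n^{-n}$ and lies within distance $h=1/(2\sqrt n)$ of its center. The cubes whose centers lie in a ball of radius $\sqrt{n\rho}$ cover the concentric ball of radius $\sqrt{n\rho}-h$, and they are contained in the concentric ball of radius $\sqrt{n\rho}+h$.

Let $V_n$ be the volume of the unit ball and put $\kappa_n=V_nn^{3n/2}$. Comparing volumes, the number of grid points lies between the two values
$$
\kappa_n\rho^{n/2}\Big(1\pm\frac1{2n\sqrt\rho}\Big)^n .
$$
The last factor converges to $\exp\big(\pm1/(2\sqrt\rho)\big)$. ∎

## Appendix B: Proof of Lemma 2

We may assume that $\mathbf e\ne\mathbf 0$ and that the short vectors $\mathbf e_1,\dots,\mathbf e_r\in\Lambda_\ell$ in the combination are linearly independent, with $1\le r\le L$. The integer matrix $[n\mathbf e_1\ \cdots\ n\mathbf e_r]$ then has a nonzero $r\times r$ minor $D$. By Hadamard's inequality,
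$$
0<|D|\le\prod_{i=1}^r\|n\mathbf e_i\|\le n^{2L}<p .
$$
Since $n\mathbf e$ is an integer vector, Cramer's rule applied to the rows of this minor shows that $D\mathbf e$ is an integer combination of $\mathbf e_1,\dots,\mathbf e_r$. Hence the last $n-k_{\mathrm F,\ell}$ entries of $D\,s(\mathbf e)$ vanish modulo $p$. As $D$ is invertible modulo $p$, the same holds for $s(\mathbf e)$, so $\mathbf e\in\Lambda_\ell$. ∎
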